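# A short proof of the Wasserstein-$p$ central limit theorem for Markovian martingale differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Xie recently proved an optimal-rate Gaussian approximation in Wasserstein-$p$ distance for matrix-weighted martingale sums driven by a uniformly ergodic Markov chain. We give a short, self-contained proof. An exact identity involving $\tanh$ replaces the truncation and the Hermite expansion. Resampling deterministic windows of the chain replaces the coupling of trajectories. The argument gives a stronger bound and needs neither stationarity nor time homogeneity. With a small addition it gives the optimal rate under $p+2$ moments.

## 1. Introduction

Throughout, $p\ge2$, $|\cdot|$ is the Euclidean norm, $\|\xi\|_r=(\mathbb E|\xi|^r)^{1/r}$, and $Z\sim\mathcal N(0,I_d)$. We write $\mathcal W_p(\xi,\zeta)$ for the Wasserstein-$p$ distance between the laws of $\xi$ and $\zeta$, and $\|\mu-\nu\|_{\rm TV}=\sup_B|\mu(B)-\nu(B)|$. The letter $C$ denotes absolute constants unless a dependence is shown.

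### Known results

**Theorem A** (Zhang and Xie [17, Theorem 1]). *Let $(X_i)$ be a stationary Markov chain on a standard Borel space, with kernel $P$ and stationary law $\pi$. Assume $\sup_x\|P^m(x,\cdot)-\pi\|_{\rm TV}\le C_0\rho_0^m$ for all $m$, where $\rho_0<1$. Let $\eta>0$ and $q=(2+\eta)p$. Let $h\in L^q(\pi;\mathbb R^d)$ be centered and put $g=\sum_{m\ge0}P^mh$. For deterministic $d\times d$ matrices $M_{n,i}$, put*
$$Y_i=M_{n,i}\big(g(X_i)-Pg(X_{i-1})\big),\qquad A=(\|Y_i\|_q)_{i=1}^n .$$
*If $W=\sum_{i=1}^nY_i$ has covariance $I_d$, then*
$$\mathcal W_p(W,Z)\le C(\eta,C_0,\rho_0)\Big(p^3\|A\|_{\ell^4}^2+p\,d^{1/4}\|A\|_{\ell^2}^{1/2}\|A\|_{\ell^4}^2\Big).$$

For increments of size $n^{-1/2}$, this gives the optimal rate $n^{-1/2}$.

For independent summands, that rate holds under $p+2$ moments. This is due to Rio [14] and Bobkov [2] for $d=1$, and to Bonis [3] in general. Fang, Su, Wang and Wang [8] sharpened the dependence on $d$. For scalar dependent sequences, see the recent optimal rates of Hafouta and Leppänen [9] and Jirak [11].

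For multivariate Markov chains, the earlier rate was $n^{-1/4}$, under geometric ergodicity [18]. The general martingale bounds of Fang, Koike and Su [7] give $n^{-1/6}$ in the present setting, as explained in [17].

The only proof of Theorem A that I know is the original one. Its Gaussian part truncates an exchangeable pair, expands in Hermite tensors, applies hypercontractivity, and estimates conditional tensors of every order. Its Markov part constructs a symmetric "refresh-then-maximal" coupling of trajectories, controls its meeting time and prefix measurability, and uses Berbee's lemma.

### What is new

We give a simpler proof of a stronger statement. Let $X=(X_0,\dots,X_n)$ be a Markov chain on a standard Borel space, with any initial law and with kernels $P_1,\dots,P_n$. Assume that for some integer $\tau\ge1$,
$$\sup_{x,x'}\big\|P_{i+1}\cdots P_{i+\tau}(x,\cdot)-P_{i+1}\cdots P_{i+\tau}(x',\cdot)\big\|_{\rm TV}\le\tfrac12\qquad(0\le i\le n-\tau).\tag{1}$$
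Let $Y_i=f_i(X_{i-1},X_i)\in\mathbb R^d$ satisfy $\mathbb E[Y_i\mid X_{i-1}]=0$, and assume that $W=\sum_{i=1}^nY_i$ has covariance $I_d$. Put
$$\Lambda_r=\Big(\sum_{i=1}^n\|Y_i\|_r^4\Big)^{1/2}.$$

**Theorem 1.** *For every $p\ge2$,*
$$\mathcal W_p(W,Z)\le C\tau^{3/2}\big(p^{5/2}\Lambda_{2p}+p\,d^{1/4}\Lambda_4\big).$$

**Theorem 1 implies Theorem A.** Choose $\tau$ with $C_0\rho_0^\tau\le1/4$, so that (1) holds. The $Y_i$ of Theorem A have the required form. Finally,
$$\Lambda_4\le\Lambda_{2p}\le\Lambda_q=\|A\|_{\ell^4}^2,\qquad \|A\|_{\ell^2}^2\ge\sum_i\mathbb E|Y_i|^2=d\ge1.\qquad\square$$

Thus the slack $\eta$ and the factor $\|A\|_{\ell^2}^{1/2}$ are unnecessary, and $p^3$ improves to $p^{5/2}$. Zhang and Xie ask whether weaker moment conditions suffice. If the dependence on $p$ is not tracked, the condition from the independent case is enough.

**Theorem 2.** *In the same setting, for every $p\ge 2$,*
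$$\mathcal W_p(W,Z)\le C(p,\tau)\Big[d^{1/4}\Lambda_4+\Big(\sum_i\mathbb E|Y_i|^{p+2}\Big)^{1/p}\Big].$$

This is $O(n^{-1/2})$ when $\max_i\|Y_i\|_{p+2}=O(n^{-1/2})$. I do not claim that the dependence on $p$, $d$ or $\tau$ in either theorem is optimal.

### Method and credit

We keep the outer strategy of [3, 6, 17]. It interpolates between $W$ and $Z$, represents the velocity by Stein's exchangeable pairs [16], and splits the result into a mean and a fluctuation. Two changes remove most of the work.

1. **A bounded kernel.** Lemma 2 gives an exact formula with a single $\tanh$, in place of the truncated Hermite series. It rests on the symmetry behind Barker's acceptance rule [1].
2. **Deterministic windows.** We write $Y_i$ as a telescoping sum of terms, each centered given the chain outside a fixed window, and we resample only that window. There are no meeting times, and every quantity is exactly local. The geometric decay comes from the terms themselves rather than from the probability that two paths have not met. This is why $\eta$ disappears.

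Sections 2–4 prove Theorem 1. Beyond elementary inequalities, they use only basic properties of $\mathcal W_p$, regular conditional laws, and the submultiplicativity of Dobrushin's coefficient $\sup_{x,x'}\|P(x,\cdot)-P(x',\cdot)\|_{\rm TV}$ under composition of kernels [5]. Section 5 proves Theorem 2 and is not needed for Theorem A.

## 2. Two lemmas on Gaussian noise

The first lemma is a form of the Otto–Villani transport estimate [13]; see also [3, 6, 12]. We include a direct proof.

**Lemma 1.** *Let $W\in L^p$ be independent of $Z$. Let $e$ be a continuous function with $\|\mathbb E[Z-tW\mid W+tZ]\|_p\le e(t)$ for all $t>0$. Then for every $\varepsilon>0$,*
$$\mathcal W_p(W,Z)\le2\varepsilon\|Z\|_p+\int_\varepsilon^\infty\frac{e(t)}{1+t^2}\,dt .$$

*Proof.* Put $V_\theta=W\cos\theta+Z\sin\theta$ and $w(\theta)=\mathcal W_p(V_\theta,Z)$. The function $w$ is Lipschitz and $w(\pi/2)=0$. Fix $\theta\in(0,\pi/2)$ at which $w$ is differentiable. We claim that
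$$|w'(\theta)|\le\|\mathbb E[\dot V_\theta\mid V_\theta]\|_p\le e(\tan\theta)\cos\theta,\tag{2}$$
where $\dot V_\theta=Z\cos\theta-W\sin\theta$. The second inequality is the hypothesis. If $w(\theta)=0$, then $w'(\theta)=0$ and the first is trivial.

Otherwise, let $Z^*\sim\mathcal N(0,I_d)$ be optimally coupled with $V_\theta$, and conditionally independent of $(W,Z)$ given $V_\theta$. Put $R=V_\theta-Z^*$, so that $\|R\|_p=w(\theta)$. The function $s\mapsto\mathbb E|V_s-Z^*|^p-w(s)^p$ is nonnegative and vanishes at $\theta$. Its derivative there is therefore zero:
$$w(\theta)^{p-1}w'(\theta)=\mathbb E\big[|R|^{p-2}\langle R,\dot V_\theta\rangle\big]=\mathbb E\big[|R|^{p-2}\langle R,\mathbb E[\dot V_\theta\mid V_\theta]\rangle\big].$$
Hölder's inequality gives (2).

Now let $\alpha=\arctan\varepsilon$. By scaling, the triangle inequality and (2),
$$\cos\alpha\;\mathcal W_p(W,Z)\le(\sin\alpha+1-\cos\alpha)\|Z\|_p+w(\alpha)\le2\sin\alpha\,\|Z\|_p+\cos\alpha\int_\alpha^{\pi/2}e(\tan\theta)\,d\theta .$$
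Divide by $\cos\alpha$ and substitute $t=\tan\theta$. $\square$

**Lemma 2.** *Suppose that $(W,W',G)$ and $(W',W,-G)$ have the same law, that $G$ is integrable, and that $Z$ is independent of this triple. For $t>0$, put $V=W+tZ$ and $y=(W-W')/(2t)$. Then*
$$\mathbb E[G\mid V]=\mathbb E\big[G\tanh\big(\langle Z,y\rangle+|y|^2\big)\,\big|\,V\big].$$

*Proof.* Let $\gamma$ be the density of $tZ$, and put $\ell=\langle Z,y\rangle+|y|^2$. Then $\gamma(V-W)/\gamma(V-W')=e^{2\ell}$ and $1-\tanh\ell=2/(1+e^{2\ell})$. Hence, for bounded measurable $\psi:\mathbb R^d\to\mathbb R$,
$$\mathbb E\big[\psi(V)\,G\,(1-\tanh\ell)\big]=\int\psi(v)\,\mathbb E\left[G\,\frac{2\gamma(v-W)\gamma(v-W')}{\gamma(v-W)+\gamma(v-W')}\right]dv .$$
The fraction is symmetric in $(W,W')$, so the inner expectation is zero. $\square$

We will use two elementary bounds. For $u\in\mathbb R$, deterministic $y\in\mathbb R^d$, and $r\ge2$,
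$$\big|\tanh(u+|y|^2)\big|\le|u|+|y|,\qquad\big\|\,|\langle Z,y\rangle|+|y|\,\big\|_r\le2\sqrt r\,|y| .\tag{3}$$
The first holds because $\tanh$ is $1$-Lipschitz and $\tanh v\le\min(1,v)\le\sqrt v$ for $v\ge 0$. The second follows from $\|Z_1\|_r\le\sqrt r$, which also gives $\|Z\|_p\le\sqrt{pd}$.

## 3. Two lemmas on the chain

Let $X_l$ be a constant for $l<0$ and for $l>n$, and let $Y_l=0$ for $l>n$. For integers $i$ and $k\ge0$, write
$$E_i=\mathbb E[\,\cdot\mid X_l,\ l\le i],\qquad Q_{i,k}=\mathbb E[\,\cdot\mid X_l,\ l\notin\{i,\dots,i+k-1\}],\qquad\delta_k=2^{-\lfloor k/\tau\rfloor}.$$
The next lemma is a conditional version of Ibragimov's mixing inequality [10].

**Lemma 3.** *Let $j<i$, $k\ge0$ and $1<r<\infty$. If $H\in L^r$ is a function of $(X_l)_{l\le j}$ and $(X_l)_{l\ge i+k}$, then*
$$\|E_iH-E_jH\|_r\le2\delta_k^{1-1/r}\|H\|_r .$$

*Proof.* Let $\mu_x$ be the law of $(X_l)_{l\ge i+k}$ given $X_i=x$. By (1) and submultiplicativity, $\|\mu_x-\mu_{x'}\|_{\rm TV}\le\delta_k$. (If $i<0$ or $i+k>n$, then $\mu_x$ does not depend on $x$.)

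The law $\nu$ of $(X_l)_{l\ge i+k}$ given $(X_l)_{l\le j}$ is a mixture of the $\mu_x$. So the measure $|\mu_{X_i}-\nu|$ has mass at most $2\delta_k$, and it is dominated by $\mu_{X_i}+\nu$. By Hölder's inequality,
$$|E_iH-E_jH|^r=\Big|\int H\big((X_l)_{l\le j},\cdot\big)\,d(\mu_{X_i}-\nu)\Big|^r\le(2\delta_k)^{r-1}\big(E_i|H|^r+E_j|H|^r\big).$$
Take expectations. $\square$

We also need a standard inequality for vector martingale differences $D_i$ (see Rio [15]):
$$\Big\|\sum_iD_i\Big\|_p^2\le(p-1)\sum_i\|D_i\|_p^2 .\tag{4}$$
To prove it, suppose $\mathbb E[D\mid S]=0$ and $\|S\|_p>0$, and put $\phi(s)=\mathbb E|S+sD|^p$. Then $\phi>0$, $\phi'(0)=0$, and $\phi''\le p(p-1)\phi^{1-2/p}\|D\|_p^2$ by Hölder. Hence $(\phi^{2/p})''\le2(p-1)\|D\|_p^2$. This gives $\|S+D\|_p^2\le\|S\|_p^2+(p-1)\|D\|_p^2$, and (4) follows by induction.

**Lemma 4.** *Let $k\ge0$.*

*(a) For $1<r<\infty$, $\ \|Q_{i,k}Y_i\|_r\le2\delta_k^{1/r}\|Y_i\|_r$.*

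*(b) Let $F_i\in L^p$ be finitely many random vectors, with $F_i$ a function of $X_{i-1},\dots,X_{i+k}$. Then*
$$\Big\|\sum_i(F_i-\mathbb EF_i)\Big\|_p\le C\sqrt{p(k+\tau)}\,\Big(\sum_i\|F_i\|_p^2\Big)^{1/2}.$$

*Proof.* (a) Let $H\in L^{r/(r-1)}$ be a function of the coordinates outside $\{i,\dots,i+k-1\}$. Since $E_iY_i=Y_i$ and $E_{i-1}Y_i=0$,
$$\mathbb E\langle Q_{i,k}Y_i,H\rangle=\mathbb E\langle Y_i,H\rangle=\mathbb E\langle Y_i,E_iH-E_{i-1}H\rangle .$$
Apply Hölder's inequality and Lemma 3 with exponent $r/(r-1)$, and take the supremum over $H$ of norm one.

(b) Put $K=k+\tau$, and write $F_i-\mathbb EF_i$ as the finite sum $\sum_{s\ge0}D_{i,s}$, where
$$D_{i,s}=E_{i+k-sK}F_i-E_{i+k-(s+1)K}F_i .$$
For $s\ge1$, the time $i+k-sK$ precedes $i-1$ by at least $(s-1)\tau$. Apply Lemma 3 with $j$ so negative that $E_j=\mathbb E$. For $r>1$ it gives
$$\|D_{i,s}\|_r\le2\|E_{i+k-sK}F_i-\mathbb EF_i\|_r\le8\cdot2^{-s(1-1/r)}\|F_i\|_r .\tag{5}$$
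This also holds trivially for $s=0$.

Fix $s$. As $i$ runs through one residue class modulo $K$, the $D_{i,s}$ are martingale differences. Use (4) in each class and Cauchy–Schwarz over the $K$ classes:
$$\Big\|\sum_iD_{i,s}\Big\|_p\le\sqrt{pK}\Big(\sum_i\|D_{i,s}\|_p^2\Big)^{1/2}.$$
Insert (5) with $r=p$ and sum over $s$. $\square$

## 4. Proof of Theorem 1

We may assume $\Lambda_{2p}<\infty$. In this section $i$ ranges over $1,\dots,n$, and $k$ ranges over $1,2,4,\dots$, up to the first power of two that is at least $n$. For $T\ge1$ and $1\le\beta\le3$, splitting the sum at $k=T$ shows that
$$\sum_kk^\beta2^{-k/T}\le CT^\beta .\tag{6}$$

### Step 1. Windows

Define
$$U_{i,k}=Q_{i,\lfloor k/2\rfloor}Y_i-Q_{i,k}Y_i .$$
We have $Q_{i,0}Y_i=Y_i$, while $Q_{i,k}Y_i=E_{i-1}Y_i=0$ for $k\ge n$. Telescoping and the tower property give
$$W=\sum_{i,k}U_{i,k},\qquad Q_{i,k}U_{i,k}=0 .$$

For each $(i,k)$, obtain $X'$ from $X$ by redrawing $X_i,\dots,X_{i+k-1}$ from their conditional law given the other coordinates. Thus $X$ and $X'$ are conditionally i.i.d. given those coordinates. Regard $U_{i,k}$ and $W$ as functions of the path, and put
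$$G_{i,k}=U_{i,k}(X)-U_{i,k}(X'),\qquad\Delta_{i,k}=W(X)-W(X').$$
These variables have three properties.

*Symmetry.* Swapping $X$ and $X'$ preserves their joint law and changes the signs of $G_{i,k}$ and $\Delta_{i,k}$. Also $\mathbb E[G_{i,k}\mid X]=U_{i,k}-Q_{i,k}U_{i,k}=U_{i,k}$. Therefore
$$\sum_{i,k}\mathbb E[G_{i,k}\mid X]=W,\qquad\sum_{i,k}\mathbb E[G_{i,k}\Delta_{i,k}^\top]=2\sum_{i,k}\mathbb E[G_{i,k}W^\top]=2I_d .\tag{7}$$

*Locality.* By the Markov property, the conditional law of a window depends only on its two neighboring coordinates. Hence $U_{i,k}$ is a function of $X_{i-1},\dots,X_{i+k}$. Only $Y_i,\dots,Y_{i+k}$ contribute to $\Delta_{i,k}$. So the law of $(G_{i,k},\Delta_{i,k})$ given $X$ depends only on $X_{i-1},\dots,X_{i+k}$.

*Size.* By Lemma 4(a) and the triangle inequality, for $r\ge2$,
$$\|G_{i,k}\|_r\le C2^{-k/(2r\tau)}\|Y_i\|_r,\qquad\|\Delta_{i,k}\|_r\le2\sum_{l=0}^{k}\|Y_{i+l}\|_r .\tag{8}$$
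Taking $\ell^4$ norms over $i$ gives
$$\Big(\sum_i\|G_{i,k}\|_r^4\Big)^{1/4}\le C2^{-k/(2r\tau)}\Lambda_r^{1/2},\qquad\Big(\sum_i\|\Delta_{i,k}\|_r^4\Big)^{1/4}\le4k\Lambda_r^{1/2}.\tag{9}$$

### Step 2. The velocity

Take $Z$ independent of everything above. Fix $t>0$, and put $V=W+tZ$ and $y_{i,k}=\Delta_{i,k}/(2t)$. For $z\in\mathbb R^d$, define
$$F_{i,k}(z)=t\,\mathbb E\big[G_{i,k}\tanh\big(\langle z,y_{i,k}\rangle+|y_{i,k}|^2\big)\,\big|\,X\big],\qquad m_{i,k}(z)=\mathbb EF_{i,k}(z).$$
Since $V$ is a function of $(X,Z)$, the first identity in (7) and Lemma 2 give
$$\mathbb E[tW\mid V]=\sum_{i,k}\mathbb E[tG_{i,k}\mid V]=\sum_{i,k}\mathbb E[F_{i,k}(Z)\mid V].$$
By Jensen's inequality,
$$\|\mathbb E[Z-tW\mid V]\|_p\le\Big\|Z-\sum_{i,k}m_{i,k}(Z)\Big\|_p+\sum_k\Big\|\sum_i\big(F_{i,k}(Z)-m_{i,k}(Z)\big)\Big\|_p .\tag{10}$$

### Step 3. The mean

Drop the indices for a moment, and write $u=\langle z,y\rangle$ and $v=|y|^2$. Since $(G,y)$ and $(-G,-y)$ have the same law, and $\tanh'=1-\tanh^2$,
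$$m(z)=\frac t2\,\mathbb E\big[G\big(\tanh(v+u)-\tanh(v-u)\big)\big]=t\,\mathbb E[Gu]-\frac t2\,\mathbb E\Big[G\int_{-u}^u\tanh^2(s+v)\,ds\Big].$$
By (7), the terms $t\,\mathbb E[Gu]=\frac12\mathbb E[G\Delta^\top]z$ sum over $(i,k)$ to exactly $z$.

By (3), the integral has absolute value at most $2(|u|+|y|)^3$. As a function of a standard Gaussian $z$, this has $L^p$ norm at most $Cp^{3/2}|y|^3$. Minkowski's integral inequality, followed by Hölder's inequality, (9) with $r=4$, and (6), gives
$$\Big\|Z-\sum_{i,k}m_{i,k}(Z)\Big\|_p\le\frac{Cp^{3/2}}{t^2}\sum_{i,k}\mathbb E\big[|G_{i,k}||\Delta_{i,k}|^3\big]\le\frac{Cp^{3/2}\Lambda_4^2}{t^2}\sum_kk^32^{-k/(8\tau)}\le\frac b{t^2},\tag{11}$$
where $b=Cp^{3/2}\tau^3\Lambda_4^2$.

### Step 4. The fluctuation

By Jensen's inequality, (3) and Cauchy–Schwarz,
$$\|F_{i,k}(Z)\|_p\le\sqrt p\,\|G_{i,k}\|_{2p}\|\Delta_{i,k}\|_{2p}.$$
By locality, Lemma 4(b) applies to $(F_{i,k}(z))_i$ for each fixed $z$ and $k$. Integrate over $z$, using the triangle inequality in $L^{p/2}$. Then apply Cauchy–Schwarz and (9) with $r=2p$:
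$$\Big\|\sum_i\big(F_{i,k}(Z)-m_{i,k}(Z)\big)\Big\|_p\le C\sqrt{p(k+\tau)}\Big(\sum_i\|F_{i,k}(Z)\|_p^2\Big)^{1/2}\le Cp\,k\sqrt{k+\tau}\;2^{-k/(4p\tau)}\Lambda_{2p}.$$
By (6), the sum over $k$ is at most $a=Cp^{5/2}\tau^{3/2}\Lambda_{2p}$.

### Step 5. Conclusion

By (10), Lemma 1 applies with $e(t)=a+b/t^2$. For every $\varepsilon>0$ it gives
$$\mathcal W_p(W,Z)\le2\varepsilon\sqrt{pd}+\frac\pi2a+\frac b\varepsilon .$$
Choose $\varepsilon=b^{1/2}(pd)^{-1/4}$. Then
$$\mathcal W_p(W,Z)\le\frac\pi2a+3(pd)^{1/4}b^{1/2}\le C\tau^{3/2}\big(p^{5/2}\Lambda_{2p}+p\,d^{1/4}\Lambda_4\big).$$
This proves Theorem 1, and with it Theorem A. $\blacksquare$

## 5. Supplement: $p+2$ moments suffice

To prove Theorem 2 we change only the fluctuation estimate, replacing Lemma 4(b) by an inequality of Rosenthal type. We use Burkholder's inequality [4]: for martingale differences $D_i$ in a Hilbert space and $1<r<\infty$,
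$$\Big\|\sum_iD_i\Big\|_r\le C(r)\Big\|\Big(\sum_i|D_i|^2\Big)^{1/2}\Big\|_r .$$
For a finite family $F=(F_i)$, write $N_r(F)=(\sum_i\mathbb E|F_i|^r)^{1/r}$.

**Lemma 5.** *Let $r>1$ and $k\ge 0$. If each $F_i\in L^r$ is a function of $X_{i-1},\dots,X_{i+k}$, then*
$$\Big\|\sum_i(F_i-\mathbb EF_i)\Big\|_r\le C(r)(k+\tau)^2\big(N_r(F)+N_{\min(r,2)}(F)\big).$$

*Proof.* We use induction on $\lceil\log_2r\rceil$. Take $K$ and $D_{i,s}$ from the proof of Lemma 4(b). Fix $s$, and put $D=(D_{i,s})_i$ and $S=(\sum_i|D_{i,s}|^2)^{1/2}$. Burkholder's inequality in each residue class gives $\|\sum_iD_{i,s}\|_r\le C(r)K\|S\|_r$.

If $r\le2$, then $\|S\|_r\le N_r(D)$.

Suppose $r>2$. By the Markov property, $D_{i,s}$ is a function of the $K+1$ consecutive coordinates ending at time $i+k-sK$. After a shift of the index $i$, the induction hypothesis applies to the family $(|D_{i,s}|^2)_i$, with exponent $r/2$ and with $K-1$ in place of $k$. It gives
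$$\|S\|_r^2\le N_2(D)^2+C(r)K^2\big(N_r(D)^2+N_{\min(r,4)}(D)^2\big).$$
By Hölder's inequality, $N_{\min(r,4)}\le\max(N_2,N_r)$.

In both cases, $\|\sum_iD_{i,s}\|_r\le C(r)K^2\big(N_r(D)+N_{\min(r,2)}(D)\big)$. Sum over $s$ using (5). $\square$

*Proof of Theorem 2.* Assume $L=(\sum_i\mathbb E|Y_i|^{p+2})^{1/p}<\infty$. The bounds (10) and (11) use only moments of orders $p$ and $4$, so they remain valid.

Apply Lemma 5 with $r=p$ to $F^k(z)=(F_{i,k}(z))_i$. Let $\|\cdot\|_{L^p(dz)}$ denote the norm with respect to the standard Gaussian law. By Jensen's and Minkowski's inequalities, (3) and (9),
$$\big\|N_2(F^k(z))\big\|_{L^p(dz)}\le\sqrt p\,\Big(\sum_i\mathbb E\big[|G_{i,k}|^2|\Delta_{i,k}|^2\big]\Big)^{1/2}\le C\sqrt p\,k\,2^{-k/(8\tau)}\Lambda_4 .$$
For the other term, use $|\tanh|^p\le\tanh^2$ and (3). Then use Hölder's inequality and (8) with $r=p+2$, taking $\ell^{p+2}$ norms over $i$:
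$$\big\|N_p(F^k(z))\big\|_{L^p(dz)}\le\Big(2t^{p-2}\sum_i\mathbb E\big[|G_{i,k}|^p|\Delta_{i,k}|^2\big]\Big)^{1/p}\le Ct^{1-2/p}\,k\,2^{-k/(2(p+2)\tau)}L .$$
Both bounds remain summable over $k$ after multiplication by $(k+\tau)^2$. So Lemma 1 applies with
$$e(t)=C(p,\tau)\big(\Lambda_4+t^{1-2/p}L\big)+b/t^2 .$$
Since $\int_0^\infty t^{1-2/p}(1+t^2)^{-1}dt<\infty$, the choice of $\varepsilon$ in Step 5 finishes the proof. $\blacksquare$

## References

1. A. A. Barker, Monte Carlo calculations of the radial distribution functions for a proton–electron plasma, *Aust. J. Phys.* 18 (1965).
2. S. G. Bobkov, Berry–Esseen bounds and Edgeworth expansions in the central limit theorem for transport distances, *Probab. Theory Related Fields* 170 (2018).
3. T. Bonis, Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem, *Probab. Theory Related Fields* 178 (2020).
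4. D. L. Burkholder, Sharp inequalities for martingales and stochastic integrals, *Astérisque* 157–158 (1988).
5. R. L. Dobrushin, Central limit theorem for nonstationary Markov chains I, II, *Theory Probab. Appl.* 1 (1956).
6. X. Fang and Y. Koike, From $p$-Wasserstein bounds to moderate deviations, *Electron. J. Probab.* 28 (2023).
7. X. Fang, Y. Koike and Z.-Y. Su, Martingale central limit theorems in $p$-Wasserstein distance, arXiv:2609.11557.
8. X. Fang, Z.-Y. Su, J. Wang and X. Wang, Sharp fourth-moment Wasserstein CLT bounds, arXiv:2610.35354.
9. Y. Hafouta and J. Leppänen, Optimal CLT error bounds in the second order Wasserstein metric via Stein's method for weakly dependent sequences, arXiv:2610.30352.
10. I. A. Ibragimov, Some limit theorems for stationary processes, *Theory Probab. Appl.* 7 (1962).
11. M. Jirak, Optimal Cramér-type moderate deviation principles, optimal transport and weak dependence, arXiv:2612.02925.
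12. M. Ledoux, I. Nourdin and G. Peccati, Stein's method, logarithmic Sobolev and transport inequalities, *Geom. Funct. Anal.* 25 (2015).
13. F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, *J. Funct. Anal.* 173 (2000).
14. E. Rio, Upper bounds for minimal distances in the central limit theorem, *Ann. Inst. Henri Poincaré Probab. Stat.* 45 (2009).
15. E. Rio, Moment inequalities for sums of dependent random variables under projective conditions, *J. Theoret. Probab.* 22 (2009).
16. C. Stein, *Approximate Computation of Expectations*, IMS, 1986.
17. Y. Zhang and Q. Xie, Gaussian approximation in Wasserstein-$p$: Markovian martingale differences and stochastic approximation, arXiv:2609.09480.
18. Y. Zhang and Q. Xie, Wasserstein-$p$ central limit theorem rates: from local dependence to Markov chains, arXiv:2601.08184.
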